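\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\uloc}{\textnormal{uloc}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\allowdisplaybreaks
\begin{document}

\title[Boundedness for the Cahn--Hilliard equation]{Global-in-time boundedness of solutions to the Cauchy problem for the Cahn--Hilliard equation with polynomial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded, non-decaying initial data for the Cahn--Hilliard equation
\[
\partial_tu=\Delta\big(-\e^2\Delta u+f(u)\big)\quad\text{in }\RR^d\times\RR^+,
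\]
where $f$ is a polynomial of odd degree $p\ge3$ with positive leading coefficient and $(d-4)(p-1)<8$. Caffarelli and Muler \cite{CM95} obtained an $L^\infty$ bound when $f$ is linear outside a bounded interval. For the classical choice $f(u)=u^3-u$, the available estimates either depend on the size of the domain or grow with time. We prove that
$\|u(t)\|_{L^\infty}\le C(1+\|u_0\|_{L^\infty})$ for all $t>0$, where $C$ depends only on $d$ and $f$. For large times, $\|u_0\|_{L^\infty}$ can be replaced by the size of the large-scale averages of $u_0$. The proof rests on uniformly local energy estimates, applied at every radius between the interface width and the diffusion length.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Phase separation} is the spontaneous unmixing of a binary alloy or fluid after rapid cooling. Regions rich in one component appear, separated by thin interfaces, and then slowly coarsen while the amount of each component is conserved. The standard continuum description originates in the work of Cahn and Hilliard \cite{CH58} and reads
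\begin{equation}\label{CH}
\left.\begin{aligned}
\partial_tu&=\Delta\mu\\
\mu&=-\e^2\Delta u+f(u)
\end{aligned}\right\}.
\end{equation}
Here $u$ is the order parameter, $\mu$ is the chemical potential, $\e>0$ is the interface width, and $f=F'$ is the derivative of a potential. The classical example is $F(u)=\frac14(u^2-1)^2$.

Equation \eqref{CH} is of fourth order and has no maximum principle. In a \emph{bounded} domain of dimension at most three, the decay of the free energy takes its place. It leads to global solutions, uniform bounds and attractors; see \cite{EZ86,NST89} and the monograph \cite{Mi19}. The resulting $L^\infty$ bounds deteriorate as the ratio of the size of the domain to $\e$ tends to infinity.

In unbounded domains, much of the theory concerns decaying data \cite{CR12} or localized perturbations of special solutions such as fronts \cite{BKT99}. A coarsening pattern which fills the whole space is of neither kind. Eden, Kalantarov and Zelik \cite{EKZ14} treated solutions of infinite energy in cylinders, where Dirichlet conditions provide dissipation. In $\RR^3$, Pennant and Zelik \cite{PZ13} proved global well-posedness in uniformly local spaces for potentials of any polynomial growth. Their bounds grow polynomially in $t$. They obtained time-independent bounds for the Cahn--Hilliard--Oono equation, which has an additional linear damping term.

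Without damping, a bound for general bounded data is known for truncated potentials. Caffarelli and Muler \cite{CM95} proved an $L^\infty$ estimate in $\RR^d$ when $f$ is Lipschitz and linear outside a bounded interval, so that $F$ grows quadratically. If, for instance, $f(u)=u+g(u)$ with $g$ compactly supported, then
\begin{equation}\label{lin}
\partial_tu+\e^2\Delta^2u-\Delta u=\Delta g(u),
\end{equation}
which is a constant coefficient equation in which $g(u)$ is bounded in advance. This result is often invoked to justify truncating $F$ in numerical analysis; see for example \cite{SY10}. For polynomial $f$ the structure \eqref{lin} is lost, and truncation at a large height produces constants which depend on that height. This leaves the question \emph{whether bounded data give rise to solutions of \eqref{CH} in $\RR^d$ which are bounded uniformly in time when $f(u)=u^3-u$}. As far as we know, it has remained open.

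We answer this question affirmatively. Consider the Cauchy problem
\begin{equation}\label{CP}
\partial_tu=\Delta\big(-\e^2\Delta u+f(u)\big)\quad\text{in }\RR^d\times\RR^+,\qquad u(\cdot,0)=u_0\in L^\infty(\RR^d),
\end{equation}
under the assumptions
\begin{equation}\label{ass}
\left\{\begin{aligned}
&f\text{ is a real polynomial of odd degree }p\ge3,\\
&\text{its leading coefficient is positive, and }(d-4)(p-1)<8.
\end{aligned}\right.
\end{equation}
All odd degrees $p\ge3$ are allowed if $d\le4$, and $f(u)=u^3-u$ is allowed if $d\le7$. For $L>0$, put
\[
\cM_L(u_0):=\sup_{x\in\RR^d}\Big|L^{-d}\int_{x+[0,L]^d}u_0\dd y\Big|.
\]

\begin{theorem}\label{main}
Assume \eqref{ass}. There is a constant $C_*$, depending only on $d$ and $f$, with the following property. For every $\e>0$ and $u_0\in L^\infty(\RR^d)$, problem \eqref{CP} has a unique global solution
\[
u\in C_{\rm w}([0,\infty);L^\infty(\RR^d))\cap C^\infty(\RR^d\times\RR^+),
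\]
and
\begin{equation}\label{bound}
\|u(t)\|_{L^\infty(\RR^d)}\le C_*\big(1+\|u_0\|_{L^\infty(\RR^d)}\big)\quad\text{for all }t>0.
\end{equation}
Moreover, for every $L>0$ there is $T_*=T_*(d,f,\e,L,\|u_0\|_{L^\infty})$ such that
\begin{equation}\label{diss}
\|u(t)\|_{L^\infty(\RR^d)}\le C_*\big(1+\cM_L(u_0)\big)\quad\text{for all }t\ge T_*.
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{bound} removes the truncation in \cite{CM95} and, for polynomial $f$, the growth in time in \cite{PZ13}. Estimate \eqref{diss} gives an absorbing ball whose radius is determined by the large-scale averages of the data. Since constants are solutions, the linear dependence on the data in both estimates is optimal.
\end{remark}

\begin{remark}
Periodic data are admissible. Hence \eqref{bound} holds on every flat torus and, by even reflection, in every rectangular box with Neumann conditions. The constant is independent of $\e$ and of the side lengths, and no bound on the initial energy is needed. Curved boundaries and logarithmic potentials are not treated here.
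\end{remark}

Let us describe the idea of the proof. In a bounded domain $\Omega$ one starts from
\[
\int_\Omega e(t)\dd x\le\int_\Omega e(0)\dd x,\qquad e=\frac{\e^2}2|\nabla u|^2+F(u),
\]
and the right-hand side is in general proportional to $|\Omega|$. Nie and Zheng \cite{NZ22} met the same obstruction for the Keller--Segel system with logistic source. They localized the natural functional on balls of a large radius, took the supremum over all centres, and used the resulting uniformly local norm to absorb the errors produced by the cut-off. We adopt this scheme. In \cite{NZ22} the logistic term supplies damping, and one radius serves for all times. Equation \eqref{CH} has no damping. As long as the uniformly local energy is bounded, localization with a weight $\phi_R$ of radius $R$ gives only
\[
\frac{\mathrm d}{\mathrm dt}\int_{\RR^d}\phi_R\,e\dd x\le\frac C{R^2}\int_{\RR^d}\phi_R\,e\dd x.
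\]
This controls averages of $e$ at time $t$ over radii $R\gtrsim\sqrt t$. To return to a fixed radius we must pass through about $\log t$ dyadic scales, and we cannot afford to lose a constant at each of them.

To do so, we divide $u$ by a large amplitude. The energy average at radius $\sqrt t$ is then small, and on large scales the equation is close to the porous medium equation $\partial_tw=\Delta w^p$. Suppose that the energy average rises to a fixed level $\lambda$ as the radius decreases. A Liouville theorem shows that at this radius $u$ is close to a nonzero constant. Near such a constant the potential is strictly convex, and the distance from $u$ to the constants decays geometrically on smaller scales. The average therefore stays near $\lambda$ down to the unit scale. This improves the assumed uniformly local bound and closes a continuity argument.

Several tools come from earlier work. Weighted energy and $H^{-1}$ estimates for \eqref{CH} were developed in \cite{EKZ14,PZ13}. The principle that the nonconvex part of $F$ does little harm where $u$ is large underlies \cite{CM95}. The proof of excess decay by compactness, iterated down to a microscopic scale, follows the methods of Evans \cite{Ev86} and of Avellaneda and Lin \cite{AL87}.

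Section 2 contains the local theory. The uniformly local estimates and the proof of Theorem \ref{main} are given in Section 3.

\medskip
\noindent\textbf{Notation.} Unless otherwise indicated, $c$ and $C$ are positive constants depending only on $d$ and $f$, and $a\simeq b$ means $ca\le b\le Ca$. Integrals without a domain are taken over $\RR^d$ with respect to $x$. We write $\RR^+=(0,\infty)$, $Q_r=B_r(0)\times(-r^2,0)$, $|x|_1=\sum_i|x_i|$, and
\[
\|g\|_q=\|g\|_{L^q(\RR^d)},\quad \|g\|_{L^q_\uloc}=\sup_{x}\|g\|_{L^q(B_1(x))},\quad \|g\|_{H^s}=\|(1-\Delta)^{s/2}g\|_2 .
\]
The symbol $C_{\rm w}$ refers to weak-$*$ continuity. We fix a smooth even probability density $\kappa$ supported in $B_1(0)$, and put $\kappa_h=h^{-d}\kappa(\cdot/h)$.

\section{Local-in-time well-posedness}

After multiplying $u$ by a constant, we may assume that the leading coefficient of $f$ is $1$. Fix a primitive $F$ of $f$ with $F\ge1$. For an amplitude $A\ge1$, set
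\[
f_A(s)=A^{-p}f(As),\qquad F_A(s)=A^{-p-1}F(As).
\]
Uniformly in $A\ge1$ and $s\in\RR$, we have
\begin{equation}\label{fA}
\begin{gathered}
F_A(s)\simeq A^{-p-1}+s^{p+1},\qquad sf_A(s)\ge F_A(s)-CA^{-p-1},\\
f_A(s)^2\le CF_A(s)\big(1+F_A(s)\big),\qquad -C\le f_A'(s)\le C(1+s^{p-1}).
\end{gathered}
\end{equation}
Also, $F_A(s)-s^{p+1}/(p+1)$ is a polynomial of degree at most $p$ whose coefficients are $O(A^{-1})$. We shall work with the family of equations
\begin{equation}\label{eqA}
\partial_tu=\Delta\mu,\qquad\mu=-\e^2\Delta u+f_A(u).
\end{equation}
If $u$ solves \eqref{eqA}, then
\begin{equation}\label{zoom}
(x,t)\mapsto u(x_0+rx,t_0+r^2t)
\end{equation}
solves \eqref{eqA} with $\e/r$ in place of $\e$. It is therefore enough to give the local theory for $\e=1$.

\begin{theorem}[Local theory]\label{local}
Let $\e=1$, $A\ge1$, $u_0\in L^\infty(\RR^d)$ and $B\ge1+\|u_0\|_\infty$. Then \eqref{eqA} has a unique maximal distributional solution $u\in C_{\rm w}([0,T_{\max});L^\infty(\RR^d))$ with $u(0)=u_0$. It is smooth for $t>0$, and each of its derivatives is bounded on $\RR^d\times I$ for compact $I\subset(0,T_{\max})$. There is $c_0=c_0(d,f)\in(0,1)$ such that $T_{\max}>T_0:=c_0B^{-2(p-1)}$ and
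\begin{equation}\label{smooth}
\|\nabla^ku(t)\|_\infty\le C_kBt^{-k/4}\qquad(0<t\le T_0,\ k\ge0).
\end{equation}
If $T_{\max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\nearrow T_{\max}$.
\end{theorem}

The argument is standard. We include it because the dependence on $B$ matters later.

\smallskip
\noindent\textbf{Step 1: Existence.} The kernel $K_t$ of $e^{-t\Delta^2}$ is a Schwartz function, and $\|\nabla^kK_t\|_1\le C_kt^{-k/4}$. Define
\[
\Phi(u)(t)=K_t*u_0+\int_0^t\Delta K_{t-s}*f_A(u(s))\dd s
\]
on the ball of radius $2\|K_1\|_1B$ in $L^\infty(\RR^d\times(0,2T_0))$. The integral is bounded by $CT_0^{1/2}B^p$, and the Lipschitz constant of $\Phi$ is at most $CT_0^{1/2}B^{p-1}$. For small $c_0$, the map $\Phi$ is a contraction of this ball. Its fixed point is a weak-$*$ continuous solution satisfying \eqref{smooth} for $k=0$.

\smallskip
\noindent\textbf{Step 2: Smoothing.} If \eqref{smooth} holds up to order $k$, then $\|\nabla^kf_A(u(t))\|_\infty\le C_kB^pt^{-k/4}$. Duhamel's formula on $[t/2,t]$ gives
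\[
\|\nabla^{k+1}u(t)\|_\infty\le C_kBt^{-\frac{k+1}4}+C_kB^pt^{-\frac k4}\int_{t/2}^t(t-s)^{-\frac34}\dd s\le C_{k+1}Bt^{-\frac{k+1}4},
\]
because $B^{p-1}t^{1/2}\le1$. Time derivatives are then bounded by means of the equation.

\smallskip
\noindent\textbf{Step 3: Uniqueness.} A solution in the stated class is bounded on compact time intervals, so it may be tested against Schwartz functions. It thus satisfies $u=\Phi(u)$. The difference $w$ of two solutions obeys $\|w(t)\|_\infty\le C'\int_0^t(t-s)^{-1/2}\|w(s)\|_\infty\dd s$, with $C'$ depending on their bounds. Hence $w=0$.

\smallskip
\noindent\textbf{Step 4: Continuation.} Restarting at time $t$ gives $T_{\max}-t\ge c_0(1+\|u(t)\|_\infty)^{-2(p-1)}$, as well as the bounds for the derivatives on compact subintervals. This completes the proof. \qed

\section{Proof of the main theorem}

We localize with the weights
\[
\phi(x)=\prod_{i=1}^d\frac14(1+|x_i|)\exp(-|x_i|),\qquad\phi_r=r^{-d}\phi(\cdot/r),\qquad\psi=\phi^{1/2}.
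\]
They have the following properties.
\begin{itemize}
\item[(i)] We have $\int\phi=1$, $\phi\in W^{3,\infty}$ and $\phi(x+y)\le\exp(|y|_1)\phi(x)$. Also $|\nabla^j\phi|\le C\phi$ and $|\nabla^j\psi|\le C\psi$ for $j\le3$.
\item[(ii)] If $r<R$, then $\phi_r\le(R/r)^d\phi_R$, and $\phi_r(x)/\phi_R(x)\to0$ as $|x|\to\infty$.
\item[(iii)] If $r<R$, then $\|\phi_R*g\|_\infty\le\|\phi_r*g\|_\infty$ for bounded $g$.
\end{itemize}
The first two are elementary. For (iii), note that $\widehat\phi(\xi)=\prod_i(1+\xi_i^2)^{-2}$ and
\[
\frac{1+r^2\xi_i^2}{1+R^2\xi_i^2}=\frac{r^2}{R^2}+\Big(1-\frac{r^2}{R^2}\Big)\frac1{1+R^2\xi_i^2}.
\]
Thus $\phi_R$ is the convolution of $\phi_r$ with a probability measure.

Let $0<\e\le1\le A$, and let $I$ be a compact interval. We denote by $\cS_{\e,A}(I)$ the set of smooth solutions of \eqref{eqA} on $\RR^d\times I$ which are bounded together with each of their derivatives and satisfy
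\begin{equation}\label{class}
\sup_{t\in I}\|\phi*e(t)\|_\infty\le1,\qquad e=e[u]:=\frac{\e^2}2|\nabla u|^2+F_A(u).
\end{equation}
Condition \eqref{class} implies $\|e(t)\|_{L^1_\uloc}\le C$. No constant below depends on the qualitative bounds for $u$ and its derivatives. By (iii), the rescaling \eqref{zoom} with $r\ge1$ maps $\cS_{\e,A}$ into $\cS_{\e/r,A}$, and the rescaled solution even satisfies $\phi_{1/r}*e\le1$.

We begin with the local energy inequality. The supremum over centres in \eqref{class} is what makes it linear.

\begin{proposition}\label{energy}
Let $u\in\cS_{\e,A}(I)$. Let $G\ge0$ differ from $F_A$ by an affine function, and suppose that $g=G'$ satisfies $g^2\le\Gamma G(1+F_A)$ on $\RR$. Put
\[
\nu=-\e^2\Delta u+g(u),\quad E=\int\phi\Big(\frac{\e^2}2|\nabla u|^2+G(u)\Big),\quad D=\int\phi|\nabla\mu|^2 .
\]
Then, with constants which also depend on $\Gamma$,
\begin{gather}
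\int\phi\big(\e^4|\nabla^2u|^2+g(u)^2\big)\le C\int\phi\nu^2+CE,\label{ell}\\
E'+\tfrac14D\le CE.\label{en}
\end{gather}
Moreover, if $\ell\in[\e,1]$ is such that $\phi_\ell*e\le1$ (for example $\ell=1$), then
\begin{equation}\label{poi}
\int\phi\nu^2\le C\rho^2\ell^2D+C_\rho E\qquad\text{for every }\rho\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
Since $\nu-\mu$ is constant, $\nabla\nu=\nabla\mu$ and $\partial_tu=\Delta\nu$. Integration by parts gives
\begin{gather*}
\int\phi\nu^2=\int\phi\big(\e^4|\Delta u|^2+g(u)^2+2\e^2f_A'(u)|\nabla u|^2\big)+2\e^2\int g(u)\nabla\phi\cdot\nabla u,\\
\int\phi\big(|\nabla^2u|^2-|\Delta u|^2\big)=\int\big(\Delta\phi|\nabla u|^2-\nabla^2\phi\,\nabla u\cdot\nabla u\big).
\end{gather*}
Now \eqref{ell} follows from (i), the bound $f_A'\ge-C$ and Young's inequality.

For \eqref{poi}, let $h=\rho\ell$. By (i) we have $\int\phi|\nu-\kappa_h*\nu|^2\le Ch^2D$. Since $\kappa_h\le C_\rho\phi_\ell$, we have $\kappa_h*F_A(u)\le C_\rho$ everywhere. The Cauchy--Schwarz inequality therefore yields
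\[
|\kappa_h*g(u)|^2\le\Gamma\,\big(\kappa_h*G(u)\big)\big(1+\kappa_h*F_A(u)\big)\le C_\rho\,\kappa_h*G(u).
\]
Since $\e\le\ell$, we also have
\[
|\e^2\kappa_h*\Delta u|^2(x)\le C\rho^{-2}h^{-d}\int_{B_h(x)}\e^2|\nabla u|^2\dd y.
\]
Integrating these two bounds against $\phi$ and using (i), we get $\int\phi|\kappa_h*\nu|^2\le C_\rho E$. This proves \eqref{poi}.

Finally, $\partial_t\big(\frac{\e^2}2|\nabla u|^2+G(u)\big)=\nu\Delta\nu+\e^2\nabla\cdot(\Delta\nu\,\nabla u)$, so that
\[
E'+D=-\int\nu\nabla\phi\cdot\nabla\nu+\e^2\int\nabla\nu\cdot\nabla(\nabla\phi\cdot\nabla u).
\]
By Young's inequality and \eqref{ell}, the right-hand side is at most $\frac12D+C\int\phi\nu^2+CE$. Applying \eqref{poi} with $\ell=1$ and a small fixed $\rho$ gives \eqref{en}.
\end{proof}

By \eqref{fA}, we may take $G=F_A$. Let $C_0$ be the constant in \eqref{en} for this choice. Using \eqref{zoom}, we find for $u\in\cS_{\e,A}(I)$, $R\ge1$ and $s\le t$ in $I$ that
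\begin{equation}\label{gron}
\phi_R*e(t)\le\exp\big(C_0(t-s)/R^2\big)\,\phi_R*e(s)\quad\text{on }\RR^d.
\end{equation}
If $[t-1,t]\subset I$, then \eqref{class}--\eqref{poi} also give
\begin{equation}\label{st}
\sup_{x_0}\int_{t-1}^t\int\phi(x-x_0)\big(\mu^2+|\nabla\mu|^2+u^{2p}\big)\dd x\dd s\le C.
\end{equation}
We now fix the energy level $\lambda$ and the corresponding height $m_*>0$ by
\begin{equation}\label{level}
\lambda=\frac14\exp(-C_0)=\frac{m_*^{p+1}}{p+1}.
\end{equation}
The mean energy at scale $r$, and the excess over a constant $m$, are
\begin{align*}
H(r)&=\frac1{r^2}\int_{-r^2}^0\int\phi_r\,e\dd x\dd t,\\
X(r,m)&=\frac1{r^2}\int_{-r^2}^0\int\phi_r\big(\e^2|\nabla u|^2+(u-m)^2+(u-m)^{p+1}\big)\dd x\dd t.
\end{align*}
They coincide with $H(1)$ and $X(1,m)$ for the solution $u(rx,r^2t)$. We shall repeatedly use the identity
\begin{equation}\label{test}
\begin{split}
&\int\chi\big(\e^2|\nabla u|^2+(f_A(u)-k)(u-m)\big)\\
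&\qquad=\int\chi(\mu-k)(u-m)+\frac{\e^2}2\int\Delta\chi\,(u-m)^2,
\end{split}
\end{equation}
valid for constants $k,m$ and for $\chi\in C_c^\infty(\RR^d)$ or $\chi=\phi_r$.

Two lemmas are needed to show that solutions are nearly constant on large scales.

\begin{lemma}\label{prod}
Let $J$ be a bounded interval and let $\partial_tw_n=\Delta\nu_n$ in $\RR^d\times J$. Suppose that $w_n\rightharpoonup w$ in $L^2(J;L^2(\mathcal B))$ and $\nu_n\rightharpoonup\nu$ in $L^2(J;H^1(\mathcal B))$ for every ball $\mathcal B$. Then
\[
\int_J\int\chi w_n\nu_n\dd x\dd t\to\int_J\int\chi w\nu\dd x\dd t\qquad\text{for all }\chi\in C^1_c(\RR^d).
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ contain the support of $\chi$. The sequence $\partial_tw_n$ is bounded in $L^2(J;H^{-1}(\mathcal B))$. By the Aubin--Lions lemma, $w_n\to w$ strongly in that space. On the other hand, $\chi\nu_n\rightharpoonup\chi\nu$ in $L^2(J;H_0^1(\mathcal B))$.
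\end{proof}

The second lemma relies on the continuity theorem for sign-changing solutions of the porous medium equation \cite{DB83,Zi82}; see also \cite{Li20}. We use it in the following form. \emph{If $w$ is a weak solution of $\partial_tw=\Delta w^p$ in $Q_1$, with $w^p\in L^2(-1,0;H^1(B_1))$ and $|w|\le K$, then}
\begin{equation}\label{osc}
\operatorname*{ess\,osc}_{Q_r}w\le\omega(r)\qquad(0<r\le\tfrac12),
\end{equation}
\emph{where $\omega$ depends only on $d,p,K$, and $\omega(r)\to0$ as $r\to0$.}

\begin{lemma}\label{liou}
Let $\partial_tw=\Delta z$ in the sense of distributions in $\RR^d\times(-\infty,0)$, where $z=w^p$. Suppose that the integrals of $z^2+|\nabla z|^2$ over the cylinders $(x_0,t_0)+Q_1$, $t_0\le0$, are uniformly bounded. Then $w$ is constant.
\end{lemma}

\begin{proof}
By the chain rule of Alt and Luckhaus \cite{AL83}, we may test the equation with a nondecreasing Lipschitz function of $z$ times a cut-off. In particular, $w$ is continuous in time with values in $L^{p+1}_{\rm loc}$. Testing with Lipschitz approximations of $z^{1/p}$ shows that $|w|^{(p-1)/2}w$ has a locally square integrable gradient. Thus $w$ is a weak solution in each of the usual senses.

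We first prove that $z$ is bounded, by De Giorgi's iteration. Translate one of the cylinders to $Q_1$. For $K\ge1$ and $j\ge0$, put
\[
k_j=K(2-2^{-j}),\qquad r_j=\tfrac12+2^{-j-1},\qquad Y_j=\iint_{Q_{r_j}}(z-k_j)_+^2 .
\]
Let $\zeta_j$ be a standard cut-off which equals $1$ on $Q_{r_{j+1}}$ and vanishes near the parabolic boundary of $Q_{r_j}$. The function
\[
b_j(z)=\frac1p\int_{k_j}^{\max\{z,k_j\}}s^{\frac1p-1}(s-k_j)\dd s
\]
satisfies $0\le b_j(z)\le(z-k_j)_+^2$. Testing with $\zeta_j^2(z-k_j)_+$ therefore gives
\[
\sup_t\int\zeta_j^2b_j(z)+\iint\big|\nabla\big(\zeta_j(z-k_j)_+\big)\big|^2\le C4^jY_j .
\]
Where $z>k_{j+1}$, we have $z-k_j\ge2^{-j-2}z$, and hence $b_j(z)\ge c4^{-j}z$. Thus $v=\zeta_{j+1}(z-k_{j+1})_+$ satisfies
\[
\sup_t\|v\|_1+\iint|\nabla v|^2\le C16^jY_j.
\]
The Gagliardo--Nirenberg inequality $\int v^{2+2/d}\le C\|\nabla v\|_2^2\|v\|_1^{2/d}$ now yields
\[
Y_{j+2}\le\Big(\frac{2^{j+2}}K\Big)^{2/d}\iint v^{2+2/d}\le C^{j+1}K^{-2/d}Y_j^{1+2/d}.
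\]
The number $Y_0$ is bounded independently of $K$ and of the cylinder. So $Y_{2j}\to0$ for one large $K$ which serves for all cylinders, and $z\le2K$ almost everywhere. The same argument applies to $-z$.

Now apply \eqref{osc} to $w(Rx,R^2t)$. For fixed $r$, the oscillation of $w$ on $Q_r$ is at most $\omega(r/R)$, which tends to zero as $R\to\infty$.
\end{proof}

\begin{proposition}\label{flat}
For every $\eta>0$ there is $\Lambda\ge1$ with the following property. If $\e\le\Lambda^{-1}$, $A\ge\Lambda$, $u\in\cS_{\e,A}([-\Lambda,0])$ and $H(1)=\lambda$, then $X(1,m)\le\eta$ for $m=m_*$ or for $m=-m_*$.
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $u_n\in\cS_{\e_n,A_n}([-n,0])$ with $\e_n\to0$ and $A_n\to\infty$. By \eqref{st} and a diagonal argument, we may assume that on every $Q_r$
\[
u_n\rightharpoonup w\ \text{ in }L^{2p},\qquad\mu_n\rightharpoonup z\ \text{ in }L^2_tH^1_x .
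\]
Then $\partial_tw=\Delta z$, and $z$ has the bounds required in Lemma \ref{liou}. Both $\e_n^2\Delta u_n$ and $f_{A_n}(u_n)-u_n^p$ tend to zero in distributions. Hence $u_n^p\rightharpoonup z$ in $L^2(Q_r)$.

Let $0\le\chi\in C_c^\infty(\RR^d)$ and $J=(-r^2,0)$. Identity \eqref{test} with $k=m=0$ and Lemma \ref{prod} give
\[
\int_J\int\chi\big(\e_n^2|\nabla u_n|^2+u_n^{p+1}\big)\dd x\dd t\to\int_J\int\chi zw\dd x\dd t.
\]
Combining this with the weak convergences, we obtain
\[
\int_J\int\chi\big(\e_n^2|\nabla u_n|^2+(u_n^p-w^p)(u_n-w)\big)\dd x\dd t\to0.
\]
Recall that $(a^p-b^p)(a-b)\ge c(a-b)^{p+1}$. It follows that $u_n\to w$ in $L^{p+1}(Q_r)$ and $\e_n\nabla u_n\to0$ in $L^2(Q_r)$ for every $r$. In particular $z=w^p$, and Lemma \ref{liou} shows that $w$ equals a constant $m$.

By \eqref{class}, the contribution of $\{|x|>r\}$ to $H_n(1)$ and $X_n(1,m)$ tends to zero as $r\to\infty$, uniformly in $n$. Therefore $X_n(1,m)\to0$ and $\lambda=H_n(1)\to m^{p+1}/(p+1)$. By \eqref{level} we have $|m|=m_*$, a contradiction.
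\end{proof}

Proposition \ref{flat} allows an error at each scale, and these errors could accumulate. The next proposition shows that they are summable near the height $m_*$.

\begin{proposition}\label{decay}
There are $\theta\in(0,\frac12)$ and $\eta_0\in(0,1)$ with the following property. Suppose that
\[
\e\le\eta_0,\quad A\ge\eta_0^{-1},\quad u\in\cS_{\e,A}([-1,0]),\quad\tfrac12m_*\le|m|\le2m_*,\quad X(1,m)\le\eta_0 .
\]
Then there is $m'\in\RR$ such that
\begin{equation}\label{step}
X(\theta,m')\le\tfrac14X(1,m),\qquad|m'-m|^2\le CX(1,m).
\end{equation}
\end{proposition}

\begin{proof}
The second inequality follows from the first. Indeed, $|m'-m|^2\le2X(\theta,m')+2X(\theta,m)$, and $X(\theta,m)\le\theta^{-d-2}X(1,m)$ by (ii).

Since $p$ is odd, $(s^p-m^p)/(s-m)\simeq s^{p-1}+m^{p-1}$. For $\frac14m_*\le|m|\le4m_*$ and large $A$, it follows that
\[
\frac{f_A(s)-f_A(m)}{s-m}\simeq1+(s-m)^{p-1}\qquad(s\ne m).
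\]
Hence $G_m(s):=F_A(s)-F_A(m)-f_A(m)(s-m)$ satisfies
\begin{equation}\label{Gm}
\begin{gathered}
G_m(s)\simeq\big(f_A(s)-f_A(m)\big)(s-m)\simeq(s-m)^2+(s-m)^{p+1},\\
|f_A(s)-f_A(m)-f_A'(m)(s-m)|\le CG_m(s),
\end{gathered}
\end{equation}
and $|G_m'|^2\le CG_m(1+F_A)$. So Proposition \ref{energy} applies with $G=G_m$.

Fix $\theta\in(0,\frac12)$, and suppose that no $\eta_0$ gives the first inequality in \eqref{step}. We shall reach a contradiction if $\theta$ is small; in the rest of the proof $C$ is independent of $\theta$. There are solutions $u_n$ and constants $m_n\to m$ such that $\e_n\to0$, $A_n\to\infty$, $\alpha_n^2:=X_n(1,m_n)\to0$ and
\begin{equation}\label{contra}
X_n(\theta,m')>\tfrac14\alpha_n^2\qquad\text{for every }m'\in\RR.
\end{equation}
In particular $\alpha_n>0$. Write $f_n=f_{A_n}$ and set
\[
w_n=\frac{u_n-m_n}{\alpha_n},\qquad\nu_n=\frac{\mu_n-f_n(m_n)}{\alpha_n}.
\]
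At some time in $[-1,-\frac12]$, the energy $E$ associated with $G_{m_n}$ is at most $C\alpha_n^2$. Hence \eqref{en} and \eqref{poi} imply
\begin{equation}\label{nb}
\int_{-1/2}^0\int\phi\big(w_n^2+\nu_n^2+|\nabla\nu_n|^2\big)\dd x\dd t\le C.
\end{equation}
We pass to weak limits $w$ and $\nu$ along a subsequence. By \eqref{Gm},
\[
|\nu_n-f_n'(m_n)w_n+\e_n^2\Delta w_n|\le C\alpha_n^{-1}G_{m_n}(u_n),
\]
and the right-hand side is $O(\alpha_n)$ in $L^1(\phi\dd x\dd t)$. Therefore
\[
\nu=aw,\qquad\partial_tw=a\Delta w,\qquad a=pm^{p-1}\simeq1.
\]
The interior estimates for the heat equation, together with \eqref{nb} and (i), show that $w$ is smooth up to $t=0$ and that
\[
|\nabla w|+|\partial_tw|\le C\exp(|x|_1/2)\quad\text{on }\RR^d\times[-\tfrac14,0].
\]
With $b=w(0,0)$, this gives
\begin{equation}\label{cal}
\frac1{\theta^2}\int_{-\theta^2}^0\int\phi_\theta(w-b)^2\dd x\dd t\le C\theta^2 .
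\end{equation}

Put $m_n'=m_n+\alpha_nb$ and $\beta_n=(f_n(m_n')-f_n(m_n))/\alpha_n$, so that $\beta_n\to ab$. We apply \eqref{Gm} at $m_n'$, and then \eqref{test} with $\chi=\phi_\theta$ and the constants $m_n'$ and $k=f_n(m_n')$. For large $n$ this yields
\[
\frac{X_n(\theta,m_n')}{\alpha_n^2}\le\frac C{\theta^2}\int_{-\theta^2}^0\int\Big(\phi_\theta(\nu_n-\beta_n)(w_n-b)+\frac{\e_n^2}2\Delta\phi_\theta\,(w_n-b)^2\Big)\dd x\dd t.
\]
The second term tends to zero by \eqref{nb}. In the first we pass to the limit by Lemma \ref{prod}; the tails are uniformly small by (ii) and \eqref{nb}. In view of \eqref{cal},
\[
\limsup_{n\to\infty}\frac{X_n(\theta,m_n')}{\alpha_n^2}\le\frac{Ca}{\theta^2}\int_{-\theta^2}^0\int\phi_\theta(w-b)^2\dd x\dd t\le C\theta^2 .
\]
This contradicts \eqref{contra} if $\theta$ is chosen so that $C\theta^2<\frac14$.
\end{proof}

We can now carry an energy bound from an arbitrarily large radius down to radius one. This is the central estimate of the paper.

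\begin{proposition}\label{key}
There are $\sigma\in(0,1)$ and $\Lambda\ge1$, depending only on $d$ and $f$, with the following property. If $A\ge\sigma^{-1}$, $R\ge1$, $u\in\cS_{\sigma,A}([-\Lambda R^2,0])$ and $H(R)\le\lambda$, then
\[
\int\phi(x)\,e(x,0)\dd x\le\frac12 .
\]
\end{proposition}

\begin{proof}
Let $\eta\le\eta_0$ be a small number to be fixed below. Take $\Lambda$ from Proposition \ref{flat}, and let $\sigma\le\min\{\eta_0,\Lambda^{-1}\}$. By \eqref{gron} we have $\int\phi\,e(\cdot,0)\le\exp(C_0)H(1)$. So by \eqref{level} it suffices to prove $H(1)\le2\lambda$.

We may assume $H(1)>\lambda$. Since $H$ is continuous, $H(r)=\lambda$ for some $r\in(1,R]$. Proposition \ref{flat}, applied to $u(rx,r^2t)$, gives $m_0=\pm m_*$ with $X(r,m_0)\le\eta$.

Let $N\ge0$ be the integer with $1\le\theta^Nr<\theta^{-1}$. We apply Proposition \ref{decay} successively at the scales $r,\theta r,\dots,\theta^{N-1}r$. All of them are at least $1$, so the rescaled solutions belong to the required class. We obtain constants $m_j$ with
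\[
X(\theta^jr,m_j)\le4^{-j}\eta,\qquad|m_j-m_0|\le C\sum_{i<j}2^{-i}\sqrt\eta\le C\sqrt\eta\qquad(0\le j\le N).
\]
For small $\eta$, the second bound keeps $|m_j|$ in $[\frac12m_*,2m_*]$, which justifies the induction. By (ii) we have $X(1,m_N)\le\theta^{-d-2}\eta$. Consequently $X(1,m_0)\le C\eta$, with $C$ independent of $N$.

Finally,
\[
F_A(s)\le\lambda+CA^{-1}+C\big(|s-m_0|+(s-m_0)^{p+1}\big),
\]
so that $H(1)\le\lambda+C\sigma+C\sqrt\eta$. We choose first $\eta$ and then $\sigma$ so small that this is at most $2\lambda$.
\end{proof}

From now on $\sigma$ and $\Lambda$ are fixed. The remaining two propositions use a localized $H^{-1}$ identity. Let $v$ and $h$ be smooth and bounded together with their derivatives, with $\partial_tv=\Delta h$. Put $\zeta=(1-\Delta)^{-1}(\psi v)$, so that $\|\zeta\|_{H^1}=\|\psi v\|_{H^{-1}}$. Then
\begin{equation}\label{Hm1}
\frac12\frac{\mathrm d}{\mathrm dt}\|\psi v\|_{H^{-1}}^2=\int h\,\Delta(\psi\zeta)=-\int\phi hv+\int h\,\mathcal L\zeta,
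\end{equation}
where $\mathcal L\zeta=(\psi+\Delta\psi)\zeta+2\nabla\psi\cdot\nabla\zeta$.

We first convert the energy bound into a pointwise one. This is the only place where the condition $(d-4)(p-1)<8$ is used.

\begin{proposition}\label{sup}
If $A\ge1$ and $u\in\cS_{\sigma,A}([-1,0])$, then
\[
\|u(0)\|_\infty\le\frac12\sup_{-1\le t\le0}\|u(t)\|_\infty+C.
\]
\end{proposition}

\begin{proof}
Apply \eqref{Hm1} with $v=\partial_tu$ and $h=-\sigma^2\Delta v+f_A'(u)v$, and write $y=\|\psi v\|_{H^{-1}}^2$. Integration by parts and (i) give
\begin{align*}
-\int\phi hv&\le-\sigma^2\int\phi|\nabla v|^2-\int\phi f_A'(u)v^2+C\int\phi v^2,\\
\Big|\int h\,\mathcal L\zeta\Big|&\le C\|\psi\nabla v\|_2\|\zeta\|_{H^2}+\int\phi|f_A'(u)|v^2+C\int|f_A'(u)|\big(\zeta^2+|\nabla\zeta|^2\big).
\end{align*}
We have $|f_A'|\le f_A'+C$, $\|\psi v\|_2=\|\zeta\|_{H^2}$ and $\|\zeta\|_{H^3}\le\|\psi\nabla v\|_2+C\|\zeta\|_{H^2}$. Hence
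\begin{equation}\label{yy}
y'+c\|\zeta\|_{H^3}^2\le C\|\zeta\|_{H^2}^2+C\int|f_A'(u)|\big(\zeta^2+|\nabla\zeta|^2\big).
\end{equation}
Let $\mathcal Q$ be a unit cube. By \eqref{fA} and \eqref{class}, the norm of $f_A'(u)$ in $L^{(p+1)/(p-1)}(\mathcal Q)$ is at most $C$. The condition $(d-4)(p-1)<8$ says that the embedding $H^3(\mathcal Q)\subset W^{1,p+1}(\mathcal Q)$ is compact. By H\"older's inequality and Ehrling's lemma, for every $\delta>0$,
\[
\int_{\mathcal Q}|f_A'(u)|\big(\zeta^2+|\nabla\zeta|^2\big)\le C\|\zeta\|_{W^{1,p+1}(\mathcal Q)}^2\le\delta\|\zeta\|_{H^3(\mathcal Q)}^2+C_\delta\|\zeta\|_{H^1(\mathcal Q)}^2 .
\]
We sum over a tiling of $\RR^d$ and use $\|\zeta\|_{H^2}^2\le\|\zeta\|_{H^1}\|\zeta\|_{H^3}$. Then \eqref{yy} becomes $y'\le Cy$. Moreover $y=\|\psi\Delta\mu\|_{H^{-1}}^2\le CD$, so \eqref{st} gives
\[
y(0)\le C\int_{-1}^0y\dd t\le C.
\]
At time $0$ we therefore have
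\[
D=-\int\phi\mu v+\frac12\int\Delta\phi\,\mu^2\le C\|\psi\mu\|_{H^1}+C\int\phi\mu^2\le\frac12D+C+C\int\phi\mu^2 .
\]
By \eqref{poi} with $G=F_A$ and small $\rho$, this implies $D+\int\phi\mu^2\le C$. The same bound holds for every translate of $u$.

Let $q=2$ if $d\le4$, and $q=2d/(d-2)$ if $d\ge5$. By Sobolev's inequality, $\|\mu(0)\|_{L^q_\uloc}\le C$. In both cases
\[
\gamma:=\frac{d(p-1)}{2q}<p.
\]
Indeed, $\gamma\le p-1$ if $d\le4$, while $\gamma=\frac{(d-2)(p-1)}4<2+\frac{p-1}2\le p$ if $d\ge5$.

Put $M=1+\sup_{[-1,0]}\|u(t)\|_\infty$. We apply \eqref{smooth} to $u(\sigma x,\sigma^2t)$, starting at time $-c_0M^{-2(p-1)}$ and taking $B=M$. This gives $\|\nabla\mu(0)\|_\infty\le CM^{p+(p-1)/2}$. Comparing $\mu$ with its averages over balls of radius $r=\delta M^{-(p-1)/2}$, where $0<\delta<1$, we find
\[
\|\mu(0)\|_\infty\le r\|\nabla\mu(0)\|_\infty+Cr^{-d/q}\le C\delta M^p+C_\delta M^\gamma\le2C\delta M^p+C_\delta'.
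\]
There are points $x_j$ with $u(x_j,0)\to\sup u(0)$ and $\limsup\Delta u(x_j,0)\le0$. Hence $f_A(\sup u(0))\le\|\mu(0)\|_\infty$. In the same way, $f_A(\inf u(0))\ge-\|\mu(0)\|_\infty$. Thus $\|u(0)\|_\infty^p\le2\|\mu(0)\|_\infty+C$, and the claim follows by taking $\delta$ small.
\end{proof}

For \eqref{diss}, we must verify the hypothesis $H(R)\le\lambda$ when only the averages of the data are small.

\begin{proposition}\label{weak}
If $A,R\ge1$ and $u\in\cS_{\sigma,A}([-\Lambda R^2,0])$, then
\[
H(R)\le C\Big(\big\|\psi\,u(R\,\cdot,-\Lambda R^2)\big\|_{H^{-1}}^2+A^{-p-1}+R^{-2}\Big).
\]
\end{proposition}

\begin{proof}
The function $v(x,t)=u(Rx,R^2t)$ belongs to $\cS_{\sigma/R,A}([-\Lambda,0])$ and satisfies $\phi_{1/R}*e[v]\le1$. In this proof $\mu$, $E$ and $D$ refer to $v$, with $G=F_A$. Set $y=\|\psi v\|_{H^{-1}}^2$. By \eqref{test} and \eqref{fA},
\[
\int\phi\mu v\ge E-CA^{-p-1}-CR^{-2}.
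\]
By \eqref{poi} with $\ell=1/R$ and $\rho=1$,
\[
\Big|\int\mu\,\mathcal L\zeta\Big|\le Cy^{1/2}\big(R^{-2}D+E\big)^{1/2}\le\tfrac12E+\tfrac12R^{-2}D+Cy.
\]
Identity \eqref{Hm1} with $h=\mu$ now gives
\[
y'+E\le Cy+CA^{-p-1}+CR^{-2}(1+D).
\]
We have $\int_{-\Lambda}^0D\dd t\le C$ by \eqref{st}, and $H(R)=\int_{-1}^0E\dd t$. The claim follows from Gr\"onwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{zoom} we may assume $\e=1$; this changes only $L$ and the unit of time. Let $u$ be the maximal solution given by Theorem \ref{local} for the nonlinearity $f_1=f$, and let $B=1+\|u_0\|_\infty$. For $A\ge1$ and $t_1\in(0,T_{\max})$, define
\begin{equation}\label{U}
U(x,t)=A^{-1}u(\ell_Ax,t_1+\tau_At),\quad\ell_A=\sigma^{-1}A^{-\frac{p-1}2},\quad\tau_A=\sigma^{-2}A^{-2(p-1)}.
\end{equation}
Then $U$ solves \eqref{eqA} with parameters $\sigma$ and $A$, and
\begin{equation}\label{eU}
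(\phi*e[U])(x,t)=A^{-p-1}(\phi_{\ell_A}*e[u])(\ell_Ax,t_1+\tau_At).
\end{equation}

\smallskip
\noindent\textbf{Step 1: The uniformly local energy.} Take $t_1=T_0/2$ and $A=KB$. By \eqref{smooth}, we have $e[u](t_1)\le CB^{p+1}$, and $|u|\le CB$ for $t\le T_0$. We can therefore fix $K=K(d,f)\ge\sigma^{-1}$ so large that $\tau_A\le t_1$ and
\begin{equation}\label{init}
e[U](\cdot,0)\le\lambda\exp(-C_0\Lambda),\qquad\sup_{0\le t\le1}\|U(t)\|_\infty\le1 .
\end{equation}
Suppose that $U\in\cS_{\sigma,A}([0,t_0])$. By \eqref{gron} and \eqref{init},
\begin{equation}\label{top}
\phi_R*e[U](t)\le\lambda\qquad\text{for }R\ge1,\quad0\le t\le\min\{t_0,\Lambda R^2\}.
\end{equation}
If $t_0\le\Lambda$, the choice $R=1$ gives $\phi*e[U](t_0)\le\frac12$. If $t_0>\Lambda$, take $R=(t_0/\Lambda)^{1/2}$. By \eqref{top}, every translate $U(x_0+\cdot,t_0+\cdot)$ satisfies $H(R)\le\lambda$. Proposition \ref{key} then gives $\phi*e[U](t_0)\le\frac12$ again.

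The function $t\mapsto\|\phi*e[U](t)\|_\infty$ is continuous and is initially less than $1$. By what we have just shown, it cannot reach the value $1$. Thus $\phi*e[U]\le1$ for as long as the solution exists.

\smallskip
\noindent\textbf{Step 2: Global boundedness.} Proposition \ref{sup} and \eqref{init} imply
\[
\sup_{[0,t_0]}\|U(t)\|_\infty\le\max\Big\{1,\ \frac12\sup_{[0,t_0]}\|U(t)\|_\infty+C\Big\}
\]
for every $t_0$ in the interval of existence. Hence $|U|\le C$. Together with \eqref{smooth}, this gives $\|u(t)\|_\infty\le CB$ on $[0,T_{\max})$. By Theorem \ref{local} we have $T_{\max}=\infty$, and \eqref{bound} is proved.

\smallskip
\noindent\textbf{Step 3: Large times.} Let $\bar m=\cM_L(u_0)$. We say that $P(A,t_1)$ holds if
\[
\phi_{\ell_A}*e[u](t)\le A^{p+1}\quad\text{on }\RR^d\text{ for all }t\ge t_1 .
\]
By Step 1 and \eqref{eU}, $P(KB,T_0/2)$ holds. We claim that there is $K_1=K_1(d,f)\ge2\sigma^{-1}$ such that
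\begin{equation}\label{claim}
P(A,t_1)\ \text{ and }\ A\ge K_1(1+\bar m)\quad\Longrightarrow\quad P\big(2^{-\frac1{p+1}}A,t_2\big)
\end{equation}
for some $t_2$ depending only on $d,f,B,L,A$ and $t_1$.

Let $r\ge1$. Replacing $u_0$ by its averages over cubes of side $L$ changes $\kappa_r*u_0$ by at most $CBL/r$. Moreover,
\[
\partial_t(\kappa_r*u)=-\Delta^2\kappa_r*u+\Delta\kappa_r*f(u).
\]
Using \eqref{bound}, we obtain
\begin{equation}\label{avg}
\|\kappa_r*u(t_1)\|_\infty\le\bar m+CBL\,r^{-1}+CB^pt_1r^{-2}.
\end{equation}
Next, $\|\psi\zeta-\kappa_h*(\psi\zeta)\|_1\le Ch\|\zeta\|_{H^1}$ for all $\zeta\in H^1$ and $h>0$. By duality, every bounded function $g$ satisfies
\[
\|\psi g\|_{H^{-1}}\le\|\kappa_h*g\|_\infty+Ch\|g\|_\infty .
\]
Let $U$ be given by \eqref{U}. We apply the last inequality to $g=U(x_0+R\,\cdot,0)$ with $h=R^{-1/2}$, and use \eqref{avg} with $r=\ell_AR^{1/2}$. It follows that
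\[
\sup_{x_0}\|\psi\,U(x_0+R\,\cdot,0)\|_{H^{-1}}\le\frac{1+\bar m}A\le\frac1{K_1}
\]
for all $R\ge R_1$, where $R_1\ge1$ depends only on $d,f,B,L,A$ and $t_1$.

By $P(A,t_1)$, we may apply Proposition \ref{weak} to $U(x_0+\cdot,\Lambda R^2+\cdot)$. It gives $H(R)\le C(K_1^{-2}+R^{-2})$. We fix $K_1$ and enlarge $R_1$ so that this is at most $\lambda$. Proposition \ref{key} then yields $\phi*e[U](t)\le\frac12$ for all $t\ge\Lambda R_1^2$. Since $\ell_A$ increases as $A$ decreases, \eqref{eU} and (iii) prove \eqref{claim} with $t_2=t_1+\tau_A\Lambda R_1^2$.

After at most $(p+1)\log_2(KB)$ applications of \eqref{claim}, we reach $P(A,t_1)$ with $1\le A<K_1(1+\bar m)$, and with $t_1$ bounded in terms of $d,f,B$ and $L$. For the corresponding $U$, put $M_j=\sup_{t\ge j}\|U(t)\|_\infty$. Then $M_0\le CB$ by \eqref{bound}, and $M_{j+1}\le\frac12M_j+C$ by Proposition \ref{sup}. Hence $M_j\le C$ as soon as $2^j\ge B$. For such $j$,
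\[
\|u(t)\|_\infty\le CA\le CK_1(1+\bar m)\qquad\text{for all }t\ge t_1+j\tau_A .
\]
This is \eqref{diss}.
\end{proof}

\end{document}
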